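\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\ \em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\ \em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\ \em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\ \em}{\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\ }{\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}\ }{\smallskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\kofh{\mathcal K(\mathcal H)}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\fc{\mathfrak c}
\newcommand\fE{\mathfrak E}
\newcommand\eps{\varepsilon}
\newcommand\nil{\textup{\textsc{nil}}}
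\newcommand\qd{\textup{\textsc{quad}}}
\newcommand\Bal{\textup{\textsc{Bal}}(\mathcal H)}
\newcommand\Neg{\textup{\textsc{Neg}}_S(\mathcal H)}
\newcommand\clos{\textup{\textsc{clos}}}
\newcommand\cniltwo{\mathfrak c(\nil_2)}
\newcommand\cab{\mathfrak c_{a,b}}
\newcommand\step[1]{\par\medskip\noindent$\bullet$\ \ \textsc{Step #1.}\ \ }
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\minind}{min.ind}

\begin{document}

\title[Limits of commutators of quadratic operators]{On limits of commutators of square-zero and quadratic Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hilb$ be an infinite-dimensional, separable, complex Hilbert space. We characterise the norm-closure of the set $\cniltwo$ of commutators of square-zero operators on $\hilb$. Marcoux, Radjavi and Zhang had determined its biquasitriangular members; in general, two further conditions are needed, one on the symmetry of the index and one on its parity. The same proof characterises the closures of the sets of commutators of idempotents and of commutators of quadratic operators. We also compute the distance to $\cniltwo$ modulo compact operators, and the distance itself for operators without normal eigenvalues.
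\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{} \label{s:history}
Let $\hilb$ be a complex, separable Hilbert space, assumed infinite-dimensional unless we say otherwise. We write $\bofh$ for the bounded operators on $\hilb$, $\kofh$ for the compact ones, and $\pi$ for the quotient map onto the Calkin algebra. For $\Omega \subseteq \bofh$, put
\[
\fc(\Omega) := \{ [A,B] = AB - BA : A, B \in \Omega \}.
\]
Three choices of $\Omega$ concern us: the set $\nil_2$ of operators with square zero, the set $\fE$ of idempotents, and the set $\qd$ of operators annihilated by a non-zero polynomial of degree at most two.

Commutators of idempotents were studied by Drnov\v{s}ek, Radjavi and Rosenthal~\cite{DRR}. Marcoux, Radjavi and Zhang described the norm-closure $\clos(\fc(\fE))$ in finite dimensions and found its compact members~\cite{MRZa}, and then its biquasitriangular members~\cite{MRZb}. (Sums and products of such commutators are the subject of the recent paper~\cite{Aou}.) In~\cite{MRZ} they turned to square-zero operators. They settled the finite-dimensional case, and in infinite dimensions they characterised the biquasitriangular operators in $\clos(\cniltwo)$, which turn out to be those in $\clos(\fc(\fE))$~\cite[Theorem~4.10]{MRZ}. Outside the biquasitriangular class they showed that a Fredholm operator of odd index does not belong to $\clos(\cniltwo)$~\cite[Proposition~4.17]{MRZ}, and they left the general characterisation open. They also asked for descriptions of $\fc(\qd)$ and its closure, and whether that closure has the same biquasitriangular members~\cite[Paragraph~5.2]{MRZ}.

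In this paper we determine all three closures, with no hypothesis on the operator.

\subsection{} \label{s:notation}
We abbreviate $T - \lambda I$ to $T - \lambda$, write $X \sim T$ for similarity, and denote the similarity orbit of $X$ by $\cS(X)$. The essential spectrum is $\sigma_e(T) = \sigma(\pi(T))$, and
\[
\Lambda(T) := \{ \lambda \in \bbC : T - \lambda \text{ is not semi-Fredholm} \}.
\]
For a semi-Fredholm operator $Y$ we put $\ind Y = \nul Y - \nul Y^*$ and $\minind Y = \min(\nul Y, \nul Y^*)$. The values $\pm\infty$ are not counted as odd. An operator $T$ is \textbf{biquasitriangular} if $\ind(T - \lambda) = 0$ for all $\lambda \notin \Lambda(T)$.

The set $\sigma_0(T)$ of \textbf{normal eigenvalues} consists of the isolated points of $\sigma(T)$ whose Riesz idempotent has finite rank. Let $\mu_T(\alpha) := \sup_k \nul (T-\alpha)^k$. The following facts are standard (see~\cite[Chapter~1]{Her}).
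\begin{enumerate}
\item[(F1)] $\alpha \in \sigma_0(T)$ if and only if $T - \alpha$ is Fredholm of index zero and $0 < \mu_T(\alpha) < \infty$. In that case $\mu_T(\alpha)$ is the rank of the Riesz idempotent.
\item[(F2)] $\nul(T-\alpha)^k \ge \min(k, \mu_T(\alpha))$ for all $k \ge 1$.
\item[(F3)] Every non-isolated boundary point of $\sigma(T)$, and in particular every accumulation point of $\sigma_0(T)$, lies in $\Lambda(T)$.
\end{enumerate}

A set $Y \subseteq \bbC$ is \textbf{symmetric} if $Y = -Y$. Following~\cite{MRZa}, we call $T$ \textbf{balanced} if $\sigma(T)$ and $\Lambda(T)$ are symmetric, $\ind(T-\lambda) = \ind(T+\lambda)$ for $\lambda \notin \Lambda(T)$, and the Riesz subspaces of $\tau$ and $-\tau$ have the same dimension for each clopen subset $\tau$ of $\sigma(T)$. The essential spectrum of such an operator is symmetric too. The set $\Bal$ of balanced operators clearly contains $\Neg := \{ T \in \bofh : T \sim -T \}$.

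\subsection{} \label{s:results}
We say that a bounded open set $\cO \subseteq \bbC$ \textbf{encloses} a point $\kappa$ if $\kappa$ does not belong to the unbounded component of $\bbC \setminus \cO$. In particular, $\cO$ encloses its own points. To each operator $T$ we attach the bounded, open, symmetric set
\[
\cO(T) := \{ \lambda \in \bbC : T - \lambda \text{ or } T + \lambda \text{ is Fredholm of odd index} \}.
\]
Consider the following conditions on $T \in \bofh$.
\begin{enumerate}
\item[(E)] Every component of $\sigma_e(T)$ meets $-\sigma_e(T)$.
\item[(N)] If $\alpha \in \sigma_0(T)$, then $-\alpha \in \sigma(T)$; and if $\alpha, -\alpha \in \sigma_0(T)$, then $\mu_T(\alpha) = \mu_T(-\alpha)$.
\item[(I)] $\ind(T - \lambda) = \ind(T+\lambda)$ whenever both operators are semi-Fredholm.
\end{enumerate}
Theorems~\ref{t:closure} and~\ref{t:quad} below assert that
\begin{align*}
\clos(\fc(\qd)) &= \{ T : T \text{ satisfies (E), (N) and (I)} \} = \clos(\Bal), \\
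\clos(\cniltwo) &= \{ T \in \clos(\Bal) : \cO(T) \text{ does not enclose } 0 \}, \\
\clos(\fc(\fE)) &= \{ T \in \clos(\Bal) : \cO(T) \text{ does not enclose } i/2 \}.
\end{align*}
Taken together, (E) and (N) restate the conditions found in~\cite{MRZb, MRZ} for biquasitriangular operators, for which the remaining conditions are automatic. The three closures are distinct, and neither of the last two contains the other. These results are deduced from an exact distance formula (Theorem~\ref{t:distance}). We also describe $\fc(\qd)$ in terms of $\cniltwo$ (Corollary~\ref{c:quad}), and we show that all obstructions disappear for nilpotents of order three (Proposition~\ref{p:niltree}).

\subsection{} \label{s:cab}
To treat all cases at once, let
\[
\cab := \{ [A,B] : A^2 = aI,\ B^2 = bI \}, \qquad a, b \in \bbC.
\]
Adding scalars to $A$ and $B$ does not change $[A,B]$, so
\[
\cniltwo = \fc_{0,0}, \qquad \fc(\fE) = \fc_{1/4,\,1/4}, \qquad \fc(\qd) = \bigcup_{a,b} \cab.
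\]
We use the same notation for operators on other Hilbert spaces. The set $\cab$ and its closure are invariant under similarity and under finite direct sums. Since $[A,B] = [-B,A]$, we may and shall assume that $a \ne 0$ unless $a = b = 0$. Throughout, $\kappa$ denotes a complex number with
\[
\kappa^2 = -4ab.
\]
Thus we may take $\kappa = 0$ for square-zero operators and $\kappa = i/2$ for idempotents.

Our main tool is the following case of the Similarity Orbit Theorem, announced in~\cite{AHV} and proved in~\cite[Theorems~9.1 and~9.2]{AFHV}.

\begin{thm} \label{t:sot} \emph{\textbf{(Apostol, Fialkow, Herrero and Voiculescu)}}
Let $X, T \in \bofh$, and suppose that $\sigma_e(X)$ has no isolated points. Suppose also that
\begin{enumerate}
\item[(a)] $\sigma_0(T) \subseteq \sigma_0(X)$, and $\mu_T(\alpha) = \mu_X(\alpha)$ for $\alpha \in \sigma_0(T)$;
\item[(b)] every component of $\Lambda(T)$ meets $\sigma_e(X)$; and
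\item[(c)] $\Lambda(X) \subseteq \Lambda(T)$, and for all $\lambda \notin \Lambda(T)$ and $k \ge 1$,
\[
\ind(T-\lambda) = \ind(X-\lambda), \qquad \minind (T-\lambda)^k \ge \minind(X-\lambda)^k.
\]
\end{enumerate}
Then $T \in \clos(\cS(X))$.
\end{thm}

\subsection{} \label{s:tools}
We shall need two more classical results.
\begin{itemize}
\item (Voiculescu~\cite{Voi}.) If $\rho$ is a unital representation of $C^*(1, \pi(T))$ on a separable space, then $T$ is approximately unitarily equivalent to $T \oplus \rho(\pi(T))$.
\item (Stampfli~\cite{Sta}.) For each $T$ there is $K \in \kofh$ such that $T + K - \lambda$ is invertible whenever it is Fredholm of index zero. In particular, $\sigma_0(T+K) = \varnothing$.
\end{itemize}
Several ideas below also come from earlier work. Approximation by models with a prescribed spectral picture goes back to Apostol and Morrel~\cite{AM}. Topological conditions on the index, akin to ours, occur in Conway and Morrel's study of limits of operators having roots~\cite{CM}. The use of the essential minimum modulus to compute distances to similarity-invariant sets follows Herrero~\cite{HerD}.

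%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure results for elements of $\cab$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{} \label{s:identities}
Let $T = [A,B]$, where $A^2 = aI$ and $B^2 = bI$, and put $S := AB + BA$. Direct computation shows that $S$ commutes with $A$ and $B$, and that
\begin{equation} \label{e:basic}
AT = -TA, \qquad BT = -TB, \qquad T^2 = S^2 + \kappa^2.
\end{equation}
Our first result strengthens~\cite[Theorem~2.12 and Proposition~2.16]{MRZ}.

\begin{prop} \label{p:balanced}
Every $T \in \cab$ is balanced.
\end{prop}

\begin{pf}
If $a \ne 0$, then $A^{-1} T A = -T$ and we are done. Let $a = b = 0$, and put $V := A + B$. Then $V^2 = S$, so~\eqref{e:basic} gives
\[
VT = -TV, \qquad V^4 = T^2.
\]
Fix $\lambda \ne 0$, and let $(t,v)$ denote either $(T,V)$ or $(\pi(T), \pi(V))$. Suppose that $t + \lambda$ has a left inverse $\ell$. From $v(t - \lambda) = -(t+\lambda) v$ we get $v = -\ell v (t - \lambda)$, whence
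\[
\lambda^2 = v^4 - (t+\lambda)(t - \lambda) = -(v^3 \ell v + t + \lambda)(t - \lambda).
\]
Thus $t - \lambda$ is left-invertible. As $T^* \in \fc_{0,0}$, the same holds for right inverses. Hence $\sigma(T)$, $\sigma_e(T)$ and $\Lambda(T)$ are symmetric.

The operator $V$ maps $\ker(T-\lambda)^k$ into $\ker(T+\lambda)^k$. It does so injectively, because $V^4 = T^2$ is injective on $\ker(T-\lambda)^k$. Exchanging $\lambda$ and $-\lambda$, we find that $\nul(T-\lambda)^k = \nul(T+\lambda)^k$. This applies to $T^*$ as well, so the index is symmetric.

Finally, the Riesz subspace of a clopen set $\tau \subseteq \sigma(T)$ is finite-dimensional exactly when $\tau \cap \sigma_e(T) = \varnothing$, and then its dimension is $\sum_{\alpha \in \tau} \mu_T(\alpha)$. By the above, $\tau$ and $-\tau$ give the same dimension.
\end{pf}

The last equation in~\eqref{e:basic} suggests a change of variable. For a symmetric set $Y \subseteq \bbC$, define the symmetric set
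\[
Y^\kappa := \{ z \in \bbC : z^2 + \kappa^2 = \lambda^2 \text{ for some } \lambda \in Y \}.
\]
This operation preserves openness and compactness, and it commutes with complements.

\begin{lem} \label{l:top}
Let $\cO \subseteq \bbC$ be bounded, open and symmetric. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cO$ encloses $\kappa$.
\item[(b)] Some path in $\cO^\kappa$ joins a point $z$ to $-z$. (The constant path at $0$ is allowed.)
\end{enumerate}
\end{lem}

\begin{pf}
Let $q(\lambda) := \lambda^2 - \kappa^2$ and $W := q(\cO)$. Then $W$ is bounded and open, $q^{-1}(W) = \cO$, and $\cO^\kappa = \{ z : z^2 \in W \}$. If $0 \in W$, both conditions hold, so assume that $0 \notin W$.

A bounded open set encloses a point of its complement if and only if that point lies in a compact, relatively open subset of the complement. Since $q$ is continuous, open and proper, such subsets pass between $\bbC \setminus \cO$ and $\bbC \setminus W$ under images and preimages. So (a) says that $W$ encloses $0$. On the other hand, by lifting paths through $z \mapsto z^2$, we see that (b) says that some closed path in $W$ has odd winding number about $0$.

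If $W$ does not enclose $0$, all these winding numbers vanish. If it does, choose a compact, relatively open set $Y \subseteq \bbC \setminus W$ containing $0$. Then $W \cup Y$ is an open neighbourhood of $Y$, so there is a cycle in $W$ with winding number $1$ about each point of $Y$. One of the closed paths making up this cycle has odd winding number about $0$.
\end{pf}

\begin{prop} \label{p:parity}
If $T \in \cab$, then $\cO(T)$ does not enclose $\kappa$.
\end{prop}

\begin{pf}
We keep the notation of Paragraph~\ref{s:identities}, and first show that $\ind(S - z)$ is even whenever $S - z$ is Fredholm. Since the index is locally constant, we may assume that $z^2 + \kappa^2 = \lambda^2$ with $\lambda \ne 0$. The finite-dimensional space $\ker(S - z)$ is invariant under $A$ and $B$. The restriction of $T$ to it is therefore a commutator and has trace zero. The square of this restriction is $\lambda^2$, so $\lambda$ and $-\lambda$ occur equally often as eigenvalues, and $\nul(S-z)$ is even. The same argument, applied to $A^*$ and $B^*$, shows that $\nul(S-z)^*$ is even.

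Suppose now that $\cO(T)$ encloses $\kappa$, and let $\gamma$ be a path in $\cO(T)^\kappa$ from $z_0$ to $-z_0$. If $z$ lies on $\gamma$ and $\lambda^2 = z^2 + \kappa^2$, then by Proposition~\ref{p:balanced} the operators $T \pm \lambda$ are Fredholm with the same odd index. As
\[
(S - z)(S + z) = (T - \lambda)(T + \lambda)
\]
and the factors commute, $S \pm z$ are Fredholm. Following $\gamma$, we get $\ind(S - z_0) = \ind(S + z_0)$. Taking indices in the displayed equation at $z = z_0$ now yields $\ind(T - \lambda) = \ind(S - z_0)$. The left side is odd and the right side is even, a contradiction.
\end{pf}

We turn to the construction of commutators. Part~(a) of the next lemma is a rescaled form of the criterion of~\cite[Theorem~1]{DRR}, and the case $a = b = 0$ of part~(b) is in~\cite[Paragraph~1.3]{MRZ}. The underlying space may have any dimension.

\begin{lem} \label{l:construct}
\begin{enumerate}
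\item[(a)] Let $a \ne 0$. Suppose that $U^2 = I$ and $UT = -TU$, and that some operator $S$ commuting with $U$ and $T$ satisfies $T^2 = S^2 + \kappa^2$. Then $T \in \cab$.
\item[(b)] Given any operator $Z$, define
\[
X_Z := \begin{bmatrix} 0 & Z^2 + \kappa^2 \\ I & 0 \end{bmatrix} \ \text{ if } a \ne 0, \qquad
X_Z := \begin{bmatrix} Z & 0 \\ 0 & -Z \end{bmatrix} \ \text{ if } a = b = 0.
\]
Then $X_Z \in \cab$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Choose $t$ with $t^2 = a$, and set $A := tU$ and $B := (2t)^{-1} U(S + T)$. Then $AB = \frac12(S+T)$, $BA = \frac12(S - T)$, and $B^2 = (4a)^{-1}(S - T)(S+T) = bI$.

(b) If $a \ne 0$, apply (a) with $U = I \oplus -I$ and $S = Z \oplus Z$. If $a = b = 0$, take $A = \left[\begin{smallmatrix} 0 & I \\ 0 & 0 \end{smallmatrix}\right]$ and $B = \left[\begin{smallmatrix} 0 & 0 \\ Z & 0 \end{smallmatrix}\right]$.
\end{pf}

\begin{cor} \label{c:quad}
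In any dimension,
\[
\fc(\qd) = \cniltwo \cup \{ T : UT = -TU \text{ for some } U \text{ with } U^2 = I \}.
\]
In finite dimensions, $\fc(\qd) = \{ T : T \sim -T \}$.
\end{cor}

\begin{pf}
If $T = [A,B] \in \cab$ with $a \ne 0$, then a multiple of $A$ is an involution anticommuting with $T$. Conversely, suppose that $T$ anticommutes with an involution $U$. For $t > \|T\|$, the binomial series defines $S := t (I + t^{-2} T^2)^{1/2}$, and Lemma~\ref{l:construct}(a) shows that $T \in \fc_{1,\, t^2/4}$.

In finite dimensions, members of $\cniltwo$ are similar to their negatives~\cite[Corollary~3.2]{MRZ}. Conversely, a matrix similar to its negative is similar to the direct sum of a matrix $Y \oplus -Y$ and some nilpotent Jordan cells. The first anticommutes with the flip, and a nilpotent Jordan cell anticommutes with $\mathrm{diag}(1, -1, 1, \ldots)$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
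\section{Elements of $\cab$ with a prescribed spectral picture}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
In this section we show that Propositions~\ref{p:balanced} and~\ref{p:parity} account for all restrictions on the index. By a \textbf{picture} we mean a pair $(L, f)$, where $L \subseteq \bbC$ is compact and non-empty, and $f : \bbC \setminus L \to \bbZ \cup \{\pm\infty\}$ is locally constant and vanishes near infinity. An operator $Z$ is a \textbf{model} for $(L,f)$ if $\Lambda(Z) = L$ and if, for each $z \notin L$, the operator $Z - z$ is left- or right-invertible with index $f(z)$. The following lemma is well known.

\begin{lem} \label{l:bergman}
Every picture $(L,f)$ has a model in $\bofh$.
\end{lem}

\begin{pf}
For a bounded component $G$ of $\bbC \setminus L$, let $M_G$ be multiplication by the coordinate function on the Bergman space $L^2_a(G)$. If $z \in G$, then $M_G - z$ is injective, and its range is the closed hyperplane of functions vanishing at $z$. If $z$ lies in another component of $\bbC \setminus L$, then $M_G - z$ has an inverse of norm at most $1/\dist(z, L)$. Similarly, the adjoint $M'_G$ of multiplication by the coordinate function on $L^2_a(\{\bar w : w \in G\})$ is such that $M'_G - z$ is surjective with nullity one for $z \in G$, and it satisfies the same bound on the other components.

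Let $D$ be a diagonal operator whose eigenvalues have infinite multiplicity and form a dense subset of $L$. Let $Z$ be the direct sum of $D$, of $|f(G)|$ copies of $M_G$ for each $G$ with $f(G) < 0$, and of $f(G)$ copies of $M'_G$ for each $G$ with $f(G) > 0$. The summand $D$ ensures that $L \subseteq \Lambda(Z)$, and the uniform bound on the inverses gives the required behaviour off $L$.
\end{pf}

\begin{prop} \label{p:model}
Let $(L, j)$ be a picture such that $L = -L$ and $j(\lambda) = j(-\lambda)$ for all $\lambda \notin L$. Suppose that $\{ \lambda \notin L : j(\lambda) \text{ is odd} \}$ does not enclose $\kappa$. Then $(L,j)$ has a model in $\cab$.
\end{prop}

\begin{pf}
For $z \notin L^\kappa$, put $g(z) := j(\lambda)$, where $\lambda^2 = z^2 + \kappa^2$. Then $(L^\kappa, g)$ is a picture, and $g(z) = g(-z)$. By Lemma~\ref{l:top}, $g$ is not odd on any symmetric component of $\bbC \setminus L^\kappa$. On these components, which include the unbounded one, set $f := g/2$, with the convention that $\pm\infty/2 = \pm\infty$. The remaining components come in pairs $\{G, -G\}$; set $f := g$ on one member of each pair and $f := 0$ on the other. For every $z \notin L^\kappa$, the values $f(z)$ and $f(-z)$ are not of opposite sign, and
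\[
f(z) + f(-z) = g(z).
\]
Let $Z$ be a model for $(L^\kappa, f)$. We claim that the operator $X_Z \in \cab$ of Lemma~\ref{l:construct} is a model for $(L, j)$.

Let $\lambda^2 = z^2 + \kappa^2$. If $\lambda \in L$, then neither of $Z \pm z$ is semi-Fredholm. If $\lambda \notin L$, then $Z \pm z$ are both left-invertible or both right-invertible, and their indices add up to $j(\lambda)$. When $a = b = 0$ we may take $z = \lambda$, and the claim follows from $X_Z - \lambda = (Z - z) \oplus -(Z + z)$. When $a \ne 0$, it follows from
\[
\begin{bmatrix} I & \lambda \\ 0 & I \end{bmatrix} (X_Z - \lambda) \begin{bmatrix} I & \lambda \\ 0 & I \end{bmatrix} = \begin{bmatrix} 0 & (Z - z)(Z+z) \\ I & 0 \end{bmatrix},
\]
because commuting factors of a semi-Fredholm operator are semi-Fredholm.
\end{pf}

Normal eigenvalues will be handled by the argument of~\cite[Theorem~3.5]{MRZa}, which works for all $a$ and $b$.

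\begin{lem} \label{l:finite}
If $F$ is a square matrix and $\mu_F(\alpha) = \mu_F(-\alpha)$ for all $\alpha \in \bbC$, then $F \in \clos(\cab)$.
\end{lem}

\begin{pf}
Put $F$ in triangular form. An arbitrarily small change of the diagonal produces a matrix with distinct eigenvalues and symmetric spectrum. This matrix is similar to a direct sum of blocks $\mathrm{diag}(\beta, -\beta)$ with $\beta \ne 0$, and possibly one $1 \times 1$ zero block. The zero block is a commutator of scalars, and $\mathrm{diag}(\beta, -\beta) \sim X_z$ for a scalar $z$ with $z^2 + \kappa^2 = \beta^2$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The closure of $\cab$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{} \label{s:nu}
The \textbf{essential minimum modulus} of $Y \in \bofh$ is $m_e(Y) := \min \sigma_e(|Y|)$. For $T \in \bofh$ and $\lambda \in \bbC$, put
\[
\nu_T(\lambda) := \max \{ m_e(T - \lambda),\ m_e((T-\lambda)^*) \}.
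\]
Then $\nu_T(\lambda) > 0$ exactly when $T - \lambda$ is semi-Fredholm, and $\nu_T(\lambda) = \| (\pi(T) - \lambda)^{-1} \|^{-1}$ for $\lambda \notin \sigma_e(T)$. Moreover,
\begin{equation} \label{e:lip}
|\nu_T(\lambda) - \nu_X(\beta)| \le \| \pi(T - X) \| + |\lambda - \beta|.
\end{equation}
By~\eqref{e:lip} and the local constancy of the index, we have the following stability property:
\begin{equation} \label{e:stable}
\| \pi(X - T) \| < \nu_T(\lambda) \quad \Longrightarrow \quad \lambda \notin \Lambda(X) \ \text{ and } \ \ind(X - \lambda) = \ind(T - \lambda).
\end{equation}
For $r \ge 0$, define the compact sets
\[
\Lambda_r(T) := \{ \lambda : \nu_T(\lambda) \le r \}, \qquad \Sigma_r(T) := \Lambda_r(T) \cup \sigma_e(T),
\]
and let $\cO_r(T) := \Omega \cup -\Omega$, where $\Omega := \{ \lambda \notin \Lambda_r(T) : \ind(T - \lambda) \text{ is odd} \}$. For $r = 0$ these sets are $\Lambda(T)$, $\sigma_e(T)$ and $\cO(T)$.

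\begin{defn} \label{d:adm}
An operator $T \in \bofh$ is \textbf{$(r,\kappa)$-admissible} if
\begin{enumerate}
\item[(E$_r$)] every component of $\Sigma_r(T)$ meets $-\Sigma_r(T)$;
\item[(I$_r$)] $\ind(T - \lambda) = \ind(T + \lambda)$ whenever $\lambda, -\lambda \notin \Lambda_r(T)$; and
\item[(P$_r$)] $\cO_r(T)$ does not enclose $\kappa$.
\end{enumerate}
These conditions are unaffected by compact perturbations of $T$.
\end{defn}

We shall repeatedly use the fact that a component of a compact set which misses a given closed set is contained in a clopen subset which also misses it.

\begin{lem} \label{l:max}
Let $G \subseteq \bbC$ be bounded and open, with $\overline{G} \cap \sigma_e(T) = \varnothing$ and $\partial G \cap \Lambda_r(T) = \varnothing$. Then $G \cap \Lambda_r(T) = \varnothing$.
\end{lem}

\begin{pf}
Apply the maximum principle to $\lambda \mapsto (\pi(T) - \lambda)^{-1}$ on $\overline G$.
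\end{pf}

\begin{prop} \label{p:nec}
Let $T \in \bofh$, and let $(X_n)_n$ be a sequence of balanced operators with $\limsup_n \| \pi(T - X_n) \| \le r$.
\begin{enumerate}
\item[(a)] $T$ satisfies \emph{(E$_r$)} and \emph{(I$_r$)}.
\item[(b)] If each $X_n$ lies in $\cab$, then $T$ satisfies \emph{(P$_r$)}.
\item[(c)] If $\| T - X_n \| \to 0$, then $T$ satisfies \emph{(N)}.
\end{enumerate}
\end{prop}

\begin{pf}
Put $T_{n,t} := (1-t) T + t X_n$ for $0 \le t \le 1$. On a compact set $Y$ disjoint from $\Lambda_r(T)$, the minimum of $\nu_T$ exceeds $r$. By~\eqref{e:stable}, for all large $n$ we therefore have
\begin{equation} \label{e:uniform}
\lambda \notin \Lambda(T_{n,t}) \ \text{ and } \ \ind(T_{n,t} - \lambda) = \ind(T - \lambda) \qquad (\lambda \in Y,\ 0 \le t \le 1).
\end{equation}

(a) Taking $Y = \{ \lambda, -\lambda \}$ gives (I$_r$). Suppose that (E$_r$) fails. Then some non-empty clopen subset $C$ of $\Sigma_r(T)$ misses $-\Sigma_r(T)$. Choose a bounded open set $G \supseteq C$, with piecewise smooth boundary, whose closure misses $\Sigma_r(T) \setminus C$ and $-\Sigma_r(T)$. The compact set $Y := \partial G \cup -\overline{G}$ misses $\Sigma_r(T)$. By~\eqref{e:uniform}, we can fix $n$ such that $Y \cap \sigma_e(T_{n,t}) = \varnothing$ for all $t$. The Riesz idempotents
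\[
p_t := \frac{1}{2\pi i} \int_{\partial G} (\lambda - \pi(T_{n,t}))^{-1} \, d\lambda
\]
depend continuously on $t$. Since $\sigma_e(X_n)$ is symmetric and misses $-\overline G$, we have $p_1 = 0$. Hence $p_0 = 0$, and $\overline{G} \cap \sigma_e(T) = \varnothing$. By Lemma~\ref{l:max}, $G$ also misses $\Lambda_r(T)$. This contradicts $\varnothing \ne C \subseteq G \cap \Sigma_r(T)$.

(b) Suppose that $\cO_r(T) = \Omega \cup -\Omega$ encloses $\kappa$, with $\Omega$ as in Paragraph~\ref{s:nu}. By Lemma~\ref{l:top}, there is a path $\gamma$ in $\cO_r(T)^\kappa$ joining a point to its negative. The set
\[
\{ \lambda : \lambda^2 = z^2 + \kappa^2 \text{ for some } z \text{ on } \gamma \}
\]
is a compact subset of $\Omega \cup -\Omega$. As $\Omega$ is open, this set is contained in $Y \cup -Y$ for some compact $Y \subseteq \Omega$. By~\eqref{e:uniform}, $Y \cup -Y \subseteq \cO(X_n)$ for large $n$, so $\gamma$ lies in $\cO(X_n)^\kappa$. Thus $\cO(X_n)$ encloses $\kappa$, contrary to Proposition~\ref{p:parity}.

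(c) Let $\alpha \in \sigma_0(T)$, and let $G$ be a small disc centred at $\alpha$. For large $n$, the Riesz subspace of $X_n$ for $G$ has dimension $\mu_T(\alpha)$, and so does the one for $-G$. As $G$ may be arbitrarily small, upper semicontinuity of the spectrum gives $-\alpha \in \sigma(T)$. If $-\alpha \in \sigma_0(T)$, then for small $G$ and large $n$ the second dimension also equals $\mu_T(-\alpha)$.
\end{pf}

For the converse, we first enlarge $\Lambda(T)$ in a controlled way.

\begin{lem} \label{l:fatten}
Let $T \in \bofh$ and $s, \eps > 0$. There exists $T' \in \bofh$ with $\| T - T' \| < s + \eps$ such that
\begin{enumerate}
\item[(a)] $\Lambda(T') = \Lambda_s(T)$, and $\ind(T' - \lambda) = \ind(T - \lambda)$ for $\lambda \notin \Lambda_s(T)$; and
\item[(b)] $\nul(T' - \lambda)^k = \nul(T - \lambda)^k$ for all $\lambda \notin \Sigma_s(T)$ and $k \ge 1$.
\end{enumerate}
\end{lem}

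\begin{pf}
Let $\rho$ be a faithful unital representation of $C^*(1, \pi(T))$, of infinite multiplicity, on a separable space, and put $R := \rho(\pi(T))$. Then $\nu_R = \nu_T$, and for $\lambda \notin \sigma_e(T)$ the operator $R - \lambda$ has an inverse of norm $1/\nu_T(\lambda)$. Let $R^{(\infty)}$ be the direct sum of countably many copies of $R$. By Voiculescu's Theorem, $T$ is approximately unitarily equivalent to $T \oplus R^{(\infty)}$. In particular, these two operators have the same function $\nu$ and the same indices.

Let $(\lambda_n)_n$ be a dense sequence in $\Lambda_s(T)$, and write $Y_n := R - \lambda_n = V_n |Y_n|$ in polar form. With $h(x) := \max(x - s, 0)$, set
\[
R_n := \lambda_n + V_n h(|Y_n|).
\]
Then $\| R_n - R \| \le s$, while $|R_n - \lambda_n| = h(|Y_n|)$ and $|(R_n - \lambda_n)^*| = h(|Y_n^*|)$. Hence $\nu_{R_n}(\lambda_n) = h(\nu_T(\lambda_n)) = 0$.

Put $R' := \bigoplus_n R_n$, so that $\| R' - R^{(\infty)} \| \le s$. The closed set $\Lambda(T \oplus R')$ contains each $\lambda_n$, and hence contains $\Lambda_s(T)$. By~\eqref{e:stable}, $T \oplus R'$ satisfies (a). If $\lambda \notin \Sigma_s(T)$, then $R^{(\infty)} - \lambda$ has an inverse of norm less than $1/s$. So $R' - \lambda$ is invertible, and $T \oplus R'$ satisfies (b). Finally, choose a unitary $U$ with $\| T - U^*(T \oplus R^{(\infty)}) U \| < \eps$, and let $T' := U^* (T \oplus R') U$.
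\end{pf}

\begin{prop} \label{p:suff}
If $T \in \bofh$ is $(r, \kappa)$-admissible and satisfies \emph{(N)}, then $\dist(T, \cab) \le r$.
\end{prop}

\begin{pf}
Fix $s > r$ and $\eps > 0$, and let $T'$ be given by Lemma~\ref{l:fatten}. It suffices to show that $T' \in \clos(\cab)$. We do so by constructing $X \in \clos(\cab)$ with $T' \in \clos(\cS(X))$. To lighten the notation, we write $\Lambda_r$, $\Lambda_s$ and $\Sigma_r$ for the sets attached to $T$.

\step{one} We construct the essential part of $X$. Let
\[
\Delta := \Lambda_r \cap -\Lambda_r, \qquad \Gamma := \Sigma_r \cap -\Sigma_r.
\]
Define $j$ on $\bbC \setminus \Delta$ by
\[
j(\lambda) := \begin{cases} \ind(T - \lambda) & \text{if } \lambda \notin \Lambda_r, \\ \ind(T + \lambda) & \text{if } -\lambda \notin \Lambda_r. \end{cases}
\]
By (I$_r$), $j$ is well defined. It is locally constant, it vanishes near infinity, it satisfies $j(\lambda) = j(-\lambda)$, and it is odd precisely on $\cO_r(T)$. A point outside $\Lambda_r$ lies in $\Sigma_r$ exactly when the index there is infinite. Therefore
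\begin{equation} \label{e:gamma}
\Gamma = \Delta \cup \{ \lambda \notin \Delta : j(\lambda) = \pm\infty \}, \qquad \Sigma_r \subseteq \Lambda_r \cup \Gamma.
\end{equation}
If $\Delta$ were empty, then $j$ would vanish identically and $\Gamma$ would be empty, contrary to (E$_r$). So
\[
L := \{ \lambda : \dist(\lambda, \Delta) \le s - r \}
\]
is a non-empty symmetric compact set, and $L \subseteq \Lambda_s$ by~\eqref{e:lip}. By (P$_r$) and Proposition~\ref{p:model}, the picture $(L, j|_{\bbC \setminus L})$ has a model $X_0 \in \cab$. By~\eqref{e:gamma}, $\sigma_e(X_0) = L \cup \Gamma$. This is a union of discs and an open set, so it has no isolated points.

\step{two} We add the normal eigenvalues. By~\eqref{e:lip}, $\Lambda_s$ is a neighbourhood of $\Lambda(T)$, so $\Theta := \sigma_0(T) \setminus \Lambda_s$ is finite by (F3). By (F1) and Lemma~\ref{l:fatten}, $\sigma_0(T') = \Theta$ and $\mu_{T'} = \mu_T$ on $\Theta$.

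Condition (N) allows us to define $d(\alpha) = d(-\alpha) := \mu_T(\alpha)$ for $\alpha \in \Theta$. Let $F$ be the direct sum, over $\alpha \in \Theta \cup -\Theta$, of one Jordan cell of size $d(\alpha)$ with eigenvalue $\alpha$. (If $\Theta$ is empty, $F$ is absent.) By Lemma~\ref{l:finite},
\[
X := X_0 \oplus F \in \clos(\cab),
\]
and we regard $X$ as acting on $\hilb$. The set $\Theta \cup -\Theta$ misses $L$, and $j$ vanishes on it. Hence $X_0 - \alpha$ is invertible for each $\alpha$ in this set, so that $\alpha \in \sigma_0(X)$ and $\mu_X(\alpha) = d(\alpha)$. Thus the pair $X, T'$ satisfies condition (a) of Theorem~\ref{t:sot}.

\step{three} We verify condition (b). Since $\Gamma \subseteq \sigma_e(X)$, it is enough to show that every component of $\Lambda(T') = \Lambda_s$ meets $\Gamma$. If not, some non-empty clopen subset $C$ of $\Lambda_s$ misses the compact set $\Gamma$. By~\eqref{e:gamma},
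\[
\Sigma_r \setminus C = \Sigma_r \cap \big( (\Lambda_s \setminus C) \cup \Gamma \big),
\]
which is closed. So $C \cap \Sigma_r$ is a clopen subset of $\Sigma_r$ which misses $-\Sigma_r$, and by (E$_r$) it is empty. In particular, $C$ misses $\sigma_e(T)$. Choose a bounded open set $G \supseteq C$ whose closure misses $\sigma_e(T) \cup (\Lambda_s \setminus C)$. Lemma~\ref{l:max} gives $G \cap \Lambda_s = \varnothing$, a contradiction.

\step{four} We verify condition (c). We have $\Lambda(X) = L \subseteq \Lambda_s = \Lambda(T')$. For $\lambda \notin \Lambda_s$,
\[
\ind(X - \lambda) = j(\lambda) = \ind(T - \lambda) = \ind(T' - \lambda).
\]
If also $\lambda \notin \Theta \cup -\Theta$, then $X - \lambda$ is left- or right-invertible, and $\minind(X - \lambda)^k = 0$ for all $k$.

Suppose instead that $\lambda \in (\Theta \cup -\Theta) \setminus \Lambda_s$. Then $T - \lambda$ is Fredholm of index zero, and $\lambda \in \sigma(T)$ by (N). By (F1), either $\lambda \in \Theta$ and $\mu_T(\lambda) = d(\lambda)$, or else $\mu_T(\lambda) = \infty$. In both cases, Lemma~\ref{l:fatten}(b) and (F2) give
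\[
\minind(T' - \lambda)^k = \nul(T - \lambda)^k \ge \min(k, d(\lambda)) = \minind(X - \lambda)^k.
\]

Theorem~\ref{t:sot} now shows that $T' \in \clos(\cS(X)) \subseteq \clos(\cab)$.
\end{pf}

\begin{thm} \label{t:distance}
Let $a, b \in \bbC$ and $\kappa^2 = -4ab$. For every $T \in \bofh$,
\[
\dist(T, \cab + \kofh) = \min \{ r \ge 0 : T \text{ is } (r, \kappa)\text{-admissible} \}.
\]
If $T$ satisfies \emph{(N)}, and in particular if $T$ has no normal eigenvalues, then this number equals $\dist(T, \cab)$.
\end{thm}

\begin{pf}
Let $\delta := \dist(T, \cab + \kofh)$. By Propositions~\ref{p:balanced} and~\ref{p:nec}, $T$ is $(\delta, \kappa)$-admissible. Suppose that $T$ is $(r, \kappa)$-admissible. By Stampfli's Theorem, there is $K \in \kofh$ with $\sigma_0(T + K) = \varnothing$. Proposition~\ref{p:suff} applies to $T + K$ and gives $\delta \le r$. Finally, if $T$ itself satisfies (N), the same proposition gives $\dist(T, \cab) \le \delta$, and the reverse inequality is trivial.
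\end{pf}

We can now state the main result.

\begin{thm} \label{t:closure}
Let $a, b \in \bbC$, $\kappa^2 = -4ab$ and $T \in \bofh$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T \in \clos(\cab)$.
\item[(b)] $T$ satisfies \emph{(E)}, \emph{(N)} and \emph{(I)}, and $\kappa$ lies in the unbounded component of $\bbC \setminus \cO(T)$.
\end{enumerate}
With $\kappa = 0$ this characterises $\clos(\cniltwo)$, and with $\kappa = i/2$ it characterises $\clos(\fc(\fE))$.
\end{thm}

\begin{pf}
Condition (b) says that $T$ is $(0, \kappa)$-admissible and satisfies (N). Thus (a) implies (b) by Propositions~\ref{p:balanced} and~\ref{p:nec}, and (b) implies (a) by Proposition~\ref{p:suff}.
\end{pf}

\begin{thm} \label{t:quad}
For $T \in \bofh$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T \in \clos(\fc(\qd))$.
\item[(b)] $T \in \clos(\Neg)$.
\item[(c)] $T \in \clos(\Bal)$.
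\item[(d)] $T$ satisfies \emph{(E)}, \emph{(N)} and \emph{(I)}.
\end{enumerate}
\end{thm}

\begin{pf}
Each of (a) and (b) implies (c), by Proposition~\ref{p:balanced} and the inclusion $\Neg \subseteq \Bal$. By Proposition~\ref{p:nec}, (c) implies (d).

Assume (d), and choose $\kappa > \|T\|$. Since $\cO(T) \subseteq \sigma(T) \cup -\sigma(T)$, this set does not enclose $\kappa$. By Theorem~\ref{t:closure}, $T \in \clos(\fc_{1,\, -\kappa^2/4})$. Finally, $\fc_{1,\, -\kappa^2/4} \subseteq \fc(\qd) \cap \Neg$ by~\eqref{e:basic}, so (a) and (b) hold.
\end{pf}

The next corollary answers the second question of~\cite[Paragraph~5.2]{MRZ} in the affirmative.

\begin{cor}
Suppose that $\cO(T) = \varnothing$, as is the case when $T$ is biquasitriangular. If $T$ belongs to one of $\clos(\cniltwo)$, $\clos(\fc(\fE))$ and $\clos(\fc(\qd))$, then it belongs to all three.
\end{cor}

\begin{eg} \label{eg:shifts}
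Let $T$ be unitarily equivalent to $e^{i\theta} T$ for all real $\theta$; every weighted shift has this property. Then (N), (E$_r$) and (I$_r$) hold for all $r$. The set $\cO_r(T)$ is invariant under rotation, so it encloses $\kappa$ exactly when it contains a point of modulus at least $|\kappa|$. Theorem~\ref{t:distance} becomes
\[
\dist(T, \cab) = \sup \{ \nu_T(\lambda) : |\lambda| \ge |\kappa|,\ T - \lambda \text{ is Fredholm of odd index} \},
\]
where $\sup \varnothing = 0$. If $T$ is essentially normal, then $\nu_T(\lambda) = \dist(\lambda, \sigma_e(T))$. For the unilateral shift $U_+$ and $t > 0$, we obtain
\[
\dist(tU_+, \cniltwo) = t, \qquad \dist(tU_+, \fc(\fE)) = \max(0, t - \tfrac12),
\]
whereas $tU_+ \in \clos(\fc(\qd))$ for every $t$.

Next let $W$ be the bilateral shift with weights $w_n = 2$ for $n < 0$ and $w_n = 1$ for $n \ge 0$. It is shown in~\cite[Example~2.7]{MRZ} that $W \notin \cniltwo$. As $W$ is invertible, the index obstruction of~\cite{MRZ} does not apply to it. However, $W$ is a finite-rank perturbation of $2U_+^* \oplus U_+$, so its index is $1$ on the annulus $1 < |\lambda| < 2$ and $0$ off the closed annulus. Hence $\dist(W, \cniltwo) = \frac12$.
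\end{eg}

\begin{eg}
Let $Z := \frac{i}{2} + \frac14 U_+$. Then $T := Z \oplus -Z$ lies in $\cniltwo$. Since $\ind(T - \frac{i}{2}) = -1$, it does not lie in $\clos(\fc(\fE))$. On the other hand, $\frac12 U_+$ lies in $\clos(\fc(\fE))$ but not in $\clos(\cniltwo)$. So neither closure contains the other.
\end{eg}

\begin{eg}
It is essential that $\cO(T)$ involve both $T - \lambda$ and $T + \lambda$. Let $T := W \oplus D$, where $W$ is as in Example~\ref{eg:shifts} and $D$ is normal with spectrum $[1,2]$. Then $T$ satisfies (E), (N) and (I). The set on which $T - \lambda$ has odd index is a slit annulus, which does not enclose $0$. Yet $\cO(T)$ is the whole open annulus, so $T \notin \clos(\cniltwo)$.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Marcoux, Radjavi and Zhang also proposed the study of commutators of arbitrary nilpotent operators, and they proved that every compact operator is a limit of such commutators~\cite[Proposition~5.3]{MRZ}. In fact every operator is, and the class $\nil_3 := \{ M \in \bofh : M^3 = 0 \}$ suffices. We use a theorem of Davidson and Marcoux~\cite{DM}: if $D \in \bofh$ is not polynomially compact, then $\cS(D) + \cS(D)$ is dense in $\bofh$.

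\begin{prop} \label{p:niltree}
The set $\fc(\nil_3)$ is dense in $\bofh$.
\end{prop}

\begin{pf}
For all $Y_1, Y_2 \in \bofh$,
\[
\left[ \begin{bmatrix} 0 & I & 0 \\ 0 & 0 & I \\ 0 & 0 & 0 \end{bmatrix}, \begin{bmatrix} 0 & 0 & 0 \\ Y_1 & 0 & 0 \\ 0 & Y_1 + Y_2 & 0 \end{bmatrix} \right] = Y_1 \oplus Y_2 \oplus -(Y_1 + Y_2).
\]
Let $D$ be a normal operator whose spectrum is a disc of positive radius. Letting $Y_1$ and $Y_2$ range over $\cS(D)$, and using invariance under similarity, we find that $D \oplus D \oplus Y \in \clos(\fc(\nil_3))$ for every $Y \in \bofh$.

Now let $T \in \bofh$ and $\eps > 0$, and let $\lambda$ be a point of $\sigma_e(T)$ of maximal modulus. As $\lambda \in \partial \sigma_e(T)$, there is an orthonormal sequence $(e_n)_n$, whose closed span has infinite codimension, with $\sum_n \| (T - \lambda) e_n \|^2 < \eps^2$. If $P$ is the projection onto this span, then $K := (T - \lambda) P$ is compact, $\|K\| < \eps$, and
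\[
T - K = \begin{bmatrix} \lambda I & * \\ 0 & Y \end{bmatrix}.
\]
The operator $Y - \beta$ is Fredholm for $|\beta| > |\lambda|$, so $\sigma(Y)$ is discrete in that region. We may therefore choose $D$ as above with $\| D - \lambda \| < \eps$ and $\sigma(D) \cap \sigma(Y) = \varnothing$. Replace the corner $\lambda I$ by $D \oplus D$. The resulting operator is within $2\eps$ of $T$, and by Rosenblum's Theorem it is similar to $D \oplus D \oplus Y$.
\end{pf}

\subsection{}
Two problems are not solved here. The first is to compute $\dist(T, \cab)$ when (N) fails. The formula of Theorem~\ref{t:distance} is then only a lower bound: for a rank-one projection it gives $0$, although the distance is positive by Theorem~\ref{t:closure}.

The second is to describe the set $\cniltwo$ itself in infinite dimensions. Any such description must contain a solution of the similarity problem for arbitrary operators. Indeed, let $Y_1, Y_2 \in \bofh$ and $t > \max(\|Y_1\|, \|Y_2\|)$, and put $T := (t + Y_1) \oplus -(t + Y_2)$. If $Y_1 \sim Y_2$, then $T \in \cniltwo$ by Lemma~\ref{l:construct}. Conversely, if $T \in \cniltwo$, then the operator $V$ in the proof of Proposition~\ref{p:balanced} is invertible, so $T \sim -T$. Comparing the Riesz parts in the right half-plane gives $Y_1 \sim Y_2$.

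%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
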